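\documentclass[aps,prd,onecolumn,11pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}

\title{The Parisi function of the Ising spin glass at second order in $6-d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order parameter function of the Ising spin glass just below $T_c$ is calculated completely to second order in $\epsilon=6-d$ in the cubic replica field theory. This requires the finite part of the two-loop potential and the full fluctuation determinant of the small mass band. The result is a universal function $x(r)$ of $r=q/q_1$. It is logarithmically singular at the edge of the plateau:
$x=3\epsilon+\epsilon^2[-6\ln\epsilon-\frac{21}{4}\ln(1-r)+C_*]$, with $C_*\approx-25.2$.
The known value $3\epsilon$ of the breakpoint therefore has no finite second order correction, although the function itself has one. Corresponding results are given at and above six dimensions.
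\end{abstract}

\maketitle

\section{Introduction}

A replica symmetry broken (RSB) phase is described by the distribution of overlaps between its pure states \cite{MPV}. Let $q_1$ be the largest overlap, and $x(r)$ the probability of an overlap smaller than $rq_1$. This is the inverse of Parisi's function $q(x)$, and $x_1=x(1^-)$ is the breakpoint. In mean field theory $x_1$ vanishes at $T_c$. The fluctuations around that solution form two bands, with large masses of order $T_c-T$ and small masses lower by a factor $x_1$ \cite{beyond}. Their infrared behaviour has made the loop expansion below six dimensions a long-standing problem \cite{beyond,scaling}.

Moore and Bray argued that RSB disappears as $d\to6^+$ \cite{MB}. Parisi and Temesv\'ari found instead that in $d=6-\epsilon$ the breakpoint tends to a universal value at $T_c$, namely $x_1=3\epsilon+O(\epsilon^2)$ \cite{PT}. The closest later work is Temesv\'ari's two-loop study \cite{T14}. It separates the contributions of the two bands and arrives at
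\begin{equation}\label{known}
3\epsilon=x_1+\tfrac13x_1^2\,[\,2\ln x_1+O(1)\,].
\end{equation}
It also treats the large mass corrections to the shape of $q(x)$. The small mass band is evaluated there only through its singular part at $d=6$, and the $O(1)$ term is left open.

Here the second order is completed. For $T\to T_c^-$ and fixed $0<r<1$ we obtain
\begin{equation}\label{main}
x(r)=3\epsilon\,r+\epsilon^2\Big\{\frac{3}{64}\Big[c(r)\ln\frac{3\epsilon}{4}-X(r)\Big]
+\frac{183\kappa-9\pi^2-797}{12}\,r+\frac{1903+80\pi^2-940\kappa}{12}\,r^3-18r^4\Big\}+\dots
\end{equation}
where
\begin{equation}\label{c}
c(r)=176r-48r^3-256r^4,\qquad \kappa=\frac{4}{\sqrt3}\,\mathrm{Cl}_2\Big(\frac\pi3\Big)=2.343907\dots,
\end{equation}
and $X(r)$ is the explicit, parameter-free integral (\ref{X}). The dots stand for terms of order $\epsilon^3$, up to logarithms. As $r\to1$, the first two orders become
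\begin{equation}\label{edge}
x=3\epsilon+\epsilon^2\Big[-6\ln\epsilon+\frac{21}{4}\ln\frac1{1-r}+C_*+o(1)\Big],\qquad C_*\approx-25.2,
\end{equation}
with $C_*$ given exactly in (\ref{Cstar}). The term in $\ln\epsilon$ agrees with (\ref{known}) and is not claimed as new. The new results are the remaining terms of (\ref{main}) and (\ref{edge}). They show that the $O(1)$ term in (\ref{known}) is not a constant, but diverges at the edge of the plateau.

The derivation is in renormalized perturbation theory, with Parisi's ultrametric ansatz assumed, as in Refs.\ \cite{PT,T14}. It is not a mathematical proof that the lattice model has an RSB phase.

Section \ref{form} sets up the expansion. The large and small mass bands are treated in Secs.\ \ref{large} and \ref{small}. They are combined in Sec.\ \ref{below}, where (\ref{main}) and (\ref{edge}) are derived. Section \ref{six} deals with $d\ge6$, and Sec.\ \ref{disc} with the interpretation.

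\section{Formulation of the problem as an expansion in replica sums}\label{form}

The field $\phi$ is a symmetric $n\times n$ matrix with zero diagonal, $n\to0$, and
\begin{equation}
\mathcal L=\int d^dx\,\Big\{\frac14\sum_{\alpha\beta}\big[(\nabla\phi_{\alpha\beta})^2-2\tau\phi_{\alpha\beta}^2\big]-\frac w6\Tr\phi^3\Big\}.
\end{equation}
We use dimensional regularization, $d=6-2e$ with $e=\epsilon/2$. Write $\phi=q+\psi$, choose units with $2wq_1=1$, and define
\[
R=1+2wq,\qquad s=1-2\tau .
\]
Then $R_{\alpha\alpha}=1$ and $R_{\alpha\beta}=q_{\alpha\beta}/q_1$. Up to a constant, $48w^2$ times the effective potential is
\begin{equation}\label{Phi}
\Phi=3s\Tr R^2-\Tr R^3+24w^2\!\int_p\Tr\ln\mathcal M-4w^4S+\dots
\end{equation}
Here $\mathcal M\psi=(p^2+s)\psi-\frac12(R\psi+\psi R)$, projected on matrices with zero diagonal. The two-loop term is the momentum integral
\begin{equation}\label{S}
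S=\int\!\!\int\sum\langle\psi_{\alpha\beta}\psi_{\lambda\mu}\rangle\langle\psi_{\beta\gamma}\psi_{\mu\nu}\rangle\langle\psi_{\gamma\alpha}\psi_{\nu\lambda}\rangle .
\end{equation}

Let $f_1,f_2$ be functions that vanish at zero, applied entrywise to a Parisi matrix $R$. The matrix product of $f_1(R)$ and $f_2(R)$ is again such a function, $f_1*f_2$. The Parisi algebra \cite{MPV} gives
\begin{equation}\label{algebra}
\sum_\beta f_1(R_{\alpha\beta})=\int_0^1x f_1',\qquad
(f_1*f_2)'(r)=f_2'(r)\int_r^1xf_1'+f_1'(r)\int_r^1xf_2' .
\end{equation}
Every replica sum that is not fixed by a Kronecker delta thus costs a factor $x$. Ordering terms by such free sums is a familiar device for disordered systems \cite{free}. Its lowest order is the innermost block approximation of Ref.\ \cite{beyond}.

The equation of state is $\partial\Phi/\partial R_{\alpha\beta}=0$, regarded as a function of $r=R_{\alpha\beta}$. Its part linear in $r$ fixes $s$. The function $x(r)$ follows from
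\[
\mathcal D\Phi=0,\qquad \mathcal D\equiv\frac{d^2}{dr^2}\,\frac{\partial}{\partial R_{\alpha\beta}} .
\]
We have $\mathcal D\Tr R^2=0$, $\mathcal D\Tr R^3=-6x(r)$, $\mathcal D\sum R_{\alpha\beta}^4=24r$ and $\mathcal D\sum R_{\alpha\beta}^6=120r^3$.

The expansion parameter is
\begin{equation}\label{g}
g=\frac{w^2\,(2wq_1)^{-e}\,\Gamma(1+e)}{(4\pi)^{d/2}(2-e)(1-e)} .
\end{equation}
We shall find $s=O(g)$ and, in leading order, $x=x_0r$ with $x_0=12g$. The leading terms of $\Phi$ are then of order $ng^2$, and we need all terms of order $ng^3$. By the method of regions \cite{BS}, two momentum ranges are expanded separately, integrated over all momenta, and added.
\begin{itemize}
\item \emph{Large masses}, $p^2\sim1$. An $l$-loop term with $V$ replica sums is of order $ng^{l+V-1}$. We need $(l,V)=(1,2)$ to first order in $s$, together with $(1,3)$ and $(2,2)$.
\item \emph{Small masses}, $p^2\sim x_0$. The gradient term, the cubic term, and the quartic term generated by the large masses all scale as $nx_0^2/w^2$. The volume scales as $x_0^{-3}$. The action is therefore $(n/x_0)/w^2$ times a scale-free expression, and each loop costs $w^2$. One loop contributes $ng^3$ to $\Phi$ and is all that is needed, but it must be kept to all orders in the replica sums.
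\end{itemize}

\section{The large mass band}\label{large}

\subsection{One-loop terms}

Put $u=1/(p^2+s)$ and $v=1/(p^2+s+1)$. Without the constraint on the diagonal, the propagator is
\[
G^0=\big[u^{-1}-\tfrac12(R\otimes1+1\otimes R)\big]^{-1}.
\]
Imposing the constraint with Lagrange multipliers adds $\Tr\ln K$ to the unconstrained $\Tr\ln$, where $K_{\mu\nu}=G^0_{\mu\mu,\nu\nu}$. The unconstrained part gives only scaleless integrals. With $\circ$ denoting the entrywise product, the binomial expansion of $G^0$ yields
\begin{multline}\label{K}
\frac{v}{u^2}K_{\mu\nu}=\delta_{\mu\nu}\Big[1+\frac{uv}2(R^2)_{\mu\mu}+\frac{u^2v}{4}(R^3)_{\mu\mu}\Big]\\
+\Big[\frac{uv}{2}R\circ R+\frac{3u^2v}{4}R\circ R^2+u^3v\Big(\frac38R^2\circ R^2+\frac12R\circ R^3\Big)\Big]_{\mu\nu}+\dots
\end{multline}
Let $I_{ij}=\int_pu^iv^j$, normalized so that $I_{22}=1$ at $s=0$. At $s=0$,
\[
I_{ij}=\frac{\Gamma(3-e-i)\,\Gamma(i+j-3+e)}{\Gamma(1-e)\Gamma(1+e)\Gamma(j)} .
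\]
In particular $I_{21}=-I_{11}=-I_{31}=1/e$, $I_{32}=-(1+e)/e$, $I_{33}=-(1+e)(2+e)/2e$ and $I_{23}=(1+e)/2$.

Expanding the logarithm of (\ref{K}) up to three replica sums gives the one-loop part of $\Phi$:
\begin{multline}\label{Phi1}
g\Big\{6(2I_{11}+3I_{21}-I_{22})\Tr R^2-3I_{22}\sum R_{\alpha\beta}^4\\
+(6I_{21}+12I_{31}-3I_{32})\Tr R^3-9I_{32}Y_1+3I_{33}Y_2+I_{33}Y_3\Big\}.
\end{multline}
A multiple of $\sum_\alpha(R^2)^2_{\alpha\alpha}$, which $\mathcal D$ annihilates, has been omitted. The invariants $Y_i$, and their values from (\ref{algebra}) with $x=x_0r$, are
\begin{equation}\label{Y}
\begin{aligned}
Y_1&=\textstyle\sum R_{\alpha\beta}^3(R^2)_{\alpha\beta}, &\mathcal DY_1&=x_0(24r-38r^3),\\
Y_2&=\textstyle\sum(R^2)_{\alpha\alpha}R_{\alpha\beta}^4, &\mathcal DY_2&=16x_0r,\\
Y_3&=\Tr(R\circ R)^3, &\mathcal DY_3&=x_0(48r-96r^4).
\end{aligned}
\end{equation}

In leading order only the first line of (\ref{Phi1}) is kept. Since $r*r=x_0(r-r^3/3)$, the equation of state gives
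\begin{equation}
x_0=12g,\qquad s=g\,(8-2/e).
\end{equation}
This reproduces the breakpoint of Ref.\ \cite{PT}. To first order in $s$, the quartic coefficient is then
\[
I_{22}(s)=1-2s(I_{32}+I_{23})=1+g\,(-4/e^2+14/e+10).
\]

Write the part of $S$ with two replica sums as $\frac12\sum(S_2R_{\alpha\beta}^2+S_4R_{\alpha\beta}^4+S_6R_{\alpha\beta}^6)$. We shall see that no higher power occurs. The large mass part of $x$ is given by $\mathcal D\Phi=0$ as
\begin{multline}\label{xl0}
x^{(l)}=12g\,r\,\big[I_{22}(s)+g(6I_{21}+12I_{31}-3I_{32})\big]\\
+12g^2\big[I_{32}(36r-57r^3)-16I_{33}(r-r^4)\big]+g^2(8S_4r+40S_6r^3).
\end{multline}
The terms $57I_{32}r^3$ and $16I_{33}r^4$ agree with Ref.\ \cite{T14}.

\subsection{The two-loop term}

Set $s=0$. Take two groups of $n_1$ and $n_2$ replicas, with $R=1$ inside a group and $R=r$ between the groups. The coefficient of $n_1n_2$ in $S$ is then $S_2r^2+S_4r^4+S_6r^6$.

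The constrained propagator is
\[
\langle\alpha\beta,\gamma\delta\rangle=G^0_{\alpha\beta,\gamma\delta}+G^0_{\alpha\beta,\delta\gamma}-2\sum_{\mu\nu}G^0_{\alpha\beta,\mu\mu}K^{-1}_{\mu\nu}G^0_{\nu\nu,\gamma\delta}.
\]
Without free sums, $G^0=u+\frac{u^2}2(R\otimes1+1\otimes R)+\frac{u^3}2R\otimes R$ and $K^{-1}=\frac{v}{u^2}(1-\frac{uv}2R\circ R)$.

We denote a single line of the diagram by one letter:
\[
a,b,c=u,u^2,u^3;\qquad A,B,C=v,v^2,v^3;\qquad H,G,M,E,Z=uv,\,uv^2,\,u^2v,\,u^2v^2,\,u^2v^3 .
\]
Partial fractions give
\begin{equation}\label{pf}
H=a-A,\quad G=H-B,\quad M=b-H,\quad E=M-G,\quad Z=E-G+C .
\end{equation}
With primes marking the second group and $\bar\delta=1-\delta$, the propagators are
\begin{align*}
\langle\alpha\beta,\gamma\delta\rangle&=\bar\delta_{\alpha\beta}\bar\delta_{\gamma\delta}\big[a(\delta_{\alpha\gamma}\delta_{\beta\delta}+\delta_{\alpha\delta}\delta_{\beta\gamma})+\tfrac H2(\delta_{\alpha\gamma}+\delta_{\alpha\delta}+\delta_{\beta\gamma}+\delta_{\beta\delta})+G\big],\\
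\langle\alpha\beta,\gamma'\delta'\rangle&=r^2G\,\bar\delta_{\alpha\beta}\bar\delta_{\gamma'\delta'},\\
\langle\alpha\beta,\gamma\delta'\rangle&=r\,\bar\delta_{\alpha\beta}\big[\tfrac H2(\delta_{\alpha\gamma}+\delta_{\beta\gamma})+f_1\big],\\
\langle\alpha\beta',\gamma\delta'\rangle&=a\,\delta_{\alpha\gamma}\delta_{\beta'\delta'}+f_2(\delta_{\alpha\gamma}+\delta_{\beta'\delta'})+f_3,
\end{align*}
where now
\[
f_1=G+\tfrac12(1-r^2)E,\qquad f_2=\tfrac12(b-r^2M),\qquad f_3=\tfrac12\big[(1-r^2)^2c+r^2(3M-E)-r^4(M+E)\big].
\]

A free sum inside a propagator matters only if all six indices of (\ref{S}) lie in one group. If the summed index comes from a factor $R^2$, it contributes only to $S_2$. If it is the index of a Lagrange multiplier, it changes the first propagator above by
\[
-2n_2v\,\big(\tfrac12r^2uv\big)^2\,\bar\delta_{\alpha\beta}\bar\delta_{\gamma\delta}=-\tfrac12n_2r^4Z\,\bar\delta_{\alpha\beta}\bar\delta_{\gamma\delta}.
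\]

The 64 assignments of $(\alpha\beta\gamma|\lambda\mu\nu)$ to the two groups fall into eight classes. They are listed below with their multiplicities and their total contributions to the coefficient of $n_1n_2$. A product of three letters means the two-loop integral with these three lines. Terms exactly proportional to $r^2$ are dropped in the third and last rows.
\begin{align*}
(111|222),\ 2&:\quad 8r^6G^3,\\
(111|122),\ 12&:\quad -6r^4GH(H+8f_1),\\
(111|112),\ 12&:\quad 24r^2f_1\big[(a+H-2G)H+2Af_1\big],\\
(112|112),\ 6&:\quad -6\big[(a+H+G)(a^2+2af_2)+2(a-G)(af_2+af_3+f_2^2)+2A(f_2^2+2f_2f_3)\big],\\
(112|211),\ 12&:\quad 12r^2\big[a(f_1^2-Hf_1-\tfrac14H^2)+2Hf_1f_2\big],\\
(112|221),\ 6&:\quad 12r^2G(af_3+f_2^2),\\
(112|122),\ 12&:\quad 12r^2\big[a(f_1+\tfrac12H)^2+2Hf_2(f_1+\tfrac12H)+H^2f_3\big],\\
(111|111),\ 2&:\quad -3r^4Z(-6a^2+8A^2+16AB).
\end{align*}
For instance, in the second class the sum over the second group gives $-n_2$. The three distinct indices of the first group give $2n_1$, and the remaining index gives $\frac14H^2+2Hf_1$.

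Inserting (\ref{pf}) and discarding scaleless monomials gives the coefficients in Table \ref{tab}. The integrals are standard \cite{DT}. In units of $(4\pi)^{-d}$, with $D=d/2$, the lines $(u^i,u^j,v^k)$ and $(u^i,v^j,v^k)$ give, respectively,
\[
\frac{\Gamma(D-i)\Gamma(D-j)\Gamma(i+j-D)\Gamma(i+j+k-d)}{\Gamma(i)\Gamma(j)\Gamma(k)\Gamma(D)},\qquad
\frac{\Gamma(D-i)\Gamma(i+j-D)\Gamma(i+k-D)\Gamma(i+j+k-d)}{\Gamma(j)\Gamma(k)\Gamma(D)\Gamma(2i+j+k-d)} .
\]
In our normalization they are divided by $[\Gamma(1-e)\Gamma(1+e)/\Gamma(3-e)]^2$.

For three massive lines, integration by parts gives
\begin{gather*}
3A^2B=(3-d)A^3,\qquad 3AB^2=I_{02}^2-(d-2)A^2B,\qquad 2A^2C=(4-d)A^2B-2AB^2,\\
6ABC=(6-d)AB^2+2A^2C-2I_{02}I_{03},\qquad B^3=(5-d)AB^2-4ABC .
\end{gather*}
In units of $(4\pi)^{-d}$, the parametric representation shows that $3AB^2$ in dimension $d$ equals $A^3$ in dimension $d-2$. Also $A^3=\kappa$ in $d=2$. Two such shifts give, in our normalization,
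\[
AB^2=\frac{(2-e)^2(1-e)}{2(1-2e)}\,(\kappa-e^{-2})+O(e),
\]
which fixes all six integrals.

\begin{table}[t]
\caption{Two-loop integrals, their weights in $S_4$ and $S_6$, and their Laurent coefficients. In the left half, $\pi^2/3$ times the coefficient of $e^{-2}$ must be added to the coefficient of $e^0$.}\label{tab}
\begin{tabular}{|c|rr|ccc||c|rr|ccc|}\hline
&$S_4$&$S_6$&$e^{-2}$&$e^{-1}$&$e^0$&&$S_4$&$S_6$&$e^{-2}$&$e^{-1}$&$e^0$\\\hline
$a^2A$&90&$-69$&$1/6$&$7/36$&$41/108$&$aA^2$&18&$-3$&$-2/3$&$-1/9$&$-2/27$\\
$a^2B$&51&$-21$&$-1/2$&$-1/4$&$-3/4$&$aAB$&24&$-48$&1&$-1/2$&0\\
$a^2C$&18&0&$1/2$&$-1/4$&$1/2$&$aB^2$&$-24$&12&$-2$&1&$-2$\\
$abA$&$-60$&78&$1/2$&$1/4$&$3/4$&$bA^2$&$-12$&$-12$&1&$3/2$&3\\
$abB$&0&18&$-1$&$1/2$&$-1$&$bAB$&$-48$&24&$-1$&$-1/2$&$-3/2$\\
$b^2A$&24&$-15$&0&$-1$&$-1/2$&$cA^2$&$-24$&12&1&$-3/2$&$9/2$\\
$b^2B$&3&$-3$&0&1&$-3/2$&$A^3$&$-42$&25&$-5/2$&$-23/12$&$-127/36+3\kappa/2$\\
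$acA$&42&$-24$&$1/2$&$-1/4$&$1/2$&$A^2B$&$-81$&69&$5/2$&$1/4$&$9/4-3\kappa/2$\\
$acB$&6&$-6$&$-1/2$&$5/4$&$-1$&$AB^2$&$-24$&12&$-2$&0&$-5/2+2\kappa$\\
$bcA$&$-18$&6&$-1/2$&$1/4$&$1/2$&$B^3$&0&$-8$&0&1&$-3/2-4\kappa/3$\\
&&&&&&$A^2C$&$-24$&0&$-1/2$&$9/4$&$1/2-\kappa/2$\\
&&&&&&$ABC$&$-48$&0&$1/2$&$-5/4$&$1-\kappa/6$\\\hline
\end{tabular}
\end{table}

Summing the table,
\begin{equation}
S_4=\frac6{e^2}+\frac{27}e-110-\frac{3\pi^2}2+\frac{61\kappa}2,\qquad
S_6=-\frac{18}e+\frac{139}3+\frac{8\pi^2}3-\frac{94\kappa}3 .
\end{equation}
The double pole cancels in (\ref{xl0}), leaving
\begin{multline}\label{xl}
x^{(l)}=12gr+g^2\Big[\frac{108r-36r^3-192r^4}{e}+(244\kappa-12\pi^2-868)\,r\\
+\frac{7612+320\pi^2-3760\kappa}{3}\,r^3-288r^4\Big].
\end{multline}

\section{The small mass band}\label{small}

\subsection{The fluctuation determinant}

For $p^2\sim x_0$, the self-energy due to the large masses must be kept in the propagator. The mass operator is the Hessian of the leading order potential $3\tilde s\Tr R^2-\Tr R^3-3g\sum R^4_{\alpha\beta}$, whose stationarity requires $\tilde s=x_0/2$. Hence
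\begin{equation}\label{Ms}
(\mathcal M\psi)_{\alpha\beta}=\Big[p^2+\frac{x_0}2(1-R_{\alpha\beta}^2)\Big]\psi_{\alpha\beta}-\frac12(R\psi+\psi R)_{\alpha\beta}.
\end{equation}
The other parts of the self-energy carry an extra factor $p^2$ or an extra free sum, and are of relative order $g$.

We need the determinant for a general Parisi matrix. The block structure is that of Refs.\ \cite{TDK,beyond}, and the following short derivation suffices.

Let $m_j$ be the block sizes and $R_j$ the entries of $R$. Its eigenvalues are $\hat R_k=\sum_{j\ge k}m_j(R_j-R_{j-1})$, with multiplicities $n(1/m_k-1/m_{k-1})$. Let $y_j(\gamma)$ be the sum of $\psi_{\alpha\gamma}$ over those $\alpha$ that meet $\gamma$ at level $j$. By ultrametricity,
\[
\Tr R\psi^2=\sum_\gamma\sum_{ij}R_{\min(i,j)}\,y_i(\gamma)y_j(\gamma)+\text{remainder}.
\]
The remainder couples $\psi_{\alpha\gamma}$ to $\psi_{\beta\gamma}$ only when $\alpha$ and $\beta$ lie in the same block of size $m_{j+1}$, with weight $R_{\alpha\beta}-R_j$.

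Drop the first term for the moment. The quadratic form then separates into $n(m_j-m_{j+1})/2m_{j+1}^2$ pairs of such blocks for each $j$. On each pair its eigenvalues are
\[
\Lambda(j;k,l)=p^2+\tfrac12x_0(1-R_j^2)-\tfrac12(\hat R_k+\hat R_l),\qquad k,l\ge j+1 .
\]
In this Gaussian measure different $y_j$ are independent. On the $k$-th eigenspace of $R$ their variances are
\[
C_j^k=\frac{m_j-m_{j+1}}{\Lambda(j;k,j+1)}\ \ (j<k-1),\qquad
\frac{m_j-2m_{j+1}}{\Lambda(j;j+1,j+1)}\ \ (j=k-1),\qquad
\frac{2(m_j-m_{j+1})}{\Lambda(j;j+1,j+1)}\ \ (j\ge k).
\]
Restoring the first term multiplies the determinant by $\det(\delta_{ij}-\frac12R_{\min(i,j)}C^k_j)$ for each eigenvector of $R$.

Now pass to the continuum, labelling the levels by the value of $R$. Put
\[
x=x_0\xi,\qquad p^2=x_0P/4,\qquad \Lambda=x_0\lambda/4,
\]
so that
\[
\lambda(\rho;k,l)=P+2-2\rho^2-2\int_k^1\xi-2\int_l^1\xi .
\]
The kernel $\min(\rho,\rho')$ is a Green function of $-d^2/d\rho^2$. The $k$-th determinant is therefore $\varphi_k'(1^+)$, where $\varphi_k''=\mu_k\varphi_k$, $\varphi_k(0)=0$, $\varphi_k'(0)=1$, and
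\begin{equation}\label{mu}
\mu_k(\rho)=\frac{2\xi'(\rho)\,\theta(k-\rho)}{\lambda(\rho;k,\rho)}+\frac{2\xi(k)\,\delta(\rho-k)}{\lambda(k;k,k)}+\frac{4\xi'(\rho)\,\theta(\rho-k)}{\lambda(\rho;\rho,\rho)}\qquad(\rho<1).
\end{equation}
The plateau adds a weight of order $1/x_0$ at $\rho=1$. In leading order, $\varphi_k'(1^+)$ is thus $\varphi_k(1)$ times a factor independent of $k$.

Summation by parts turns a sum over multiplicities into $F(1)-\int dF(k)/x(k)$, and the integral dominates for small $x_0$. Applying this once to the determinants and twice to $\ln\Lambda$, we find
\begin{equation}\label{F}
\frac{x_0}{n}\Tr\ln\mathcal M=\mathcal F[\xi]=2\int_0^1d\xi(\rho)\int_\rho^1\!\!\int_\rho^1\frac{dk\,dl}{\lambda(\rho;k,l)^2}-\int_0^1\frac{dk}{\xi(k)}\,\partial_k\ln\varphi_k(1).
\end{equation}
We call the two terms replicon (R) and longitudinal-anomalous (LA).

\subsection{The contribution to $x(r)$}

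By (\ref{algebra}), $\partial/\partial R_{\alpha\beta}$ acts as $n^{-1}\delta/\delta x(r)$. We therefore need $\mathcal E(r,P)=\delta\mathcal F/\delta\xi(r)$ at $\xi(\rho)=\rho$. There $\lambda=P+k^2+l^2-2\rho^2$ and $\delta\lambda/\delta\xi(r)=-2\theta(r-k)-2\theta(r-l)$. We write $t=1/P$.
\begin{itemize}
\item The replicon part is elementary:
\begin{equation}\label{ER}
\mathcal E_R=4\int_r^1\frac{dl}{\lambda(r;r,l)^2}-16r\int_r^1\!\!\int_r^1\frac{dk\,dl}{\lambda(r;k,l)^3}+16\int_0^rd\rho\int_\rho^rdk\int_\rho^1\frac{dl}{\lambda(\rho;k,l)^3}.
\end{equation}

\item For the LA part, the equation is $(P+k^2-\rho^2)\varphi''=2\varphi$ when $\rho<k$. With $z=\rho^2/(P+k^2)$ and $\chi=i\sqrt7/4$, its solutions are
\begin{equation}\label{hyp}
\varphi_k=\rho\;{}_2F_1\big(\tfrac14+\chi,\tfrac14-\chi;\tfrac32;z\big)\qquad\text{and}\qquad{}_2F_1\big(-\tfrac14+\chi,-\tfrac14-\chi;\tfrac12;z\big).
\end{equation}
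At $\rho=k$ the slope jumps by $2tk\varphi$. For $\rho>k$ the solutions are $\exp(\pm2\rho/\sqrt P)$.

Let $\tilde\varphi_k$ be the solution with $\tilde\varphi_k(1)=0$ and $\tilde\varphi_k'(1)=-1$. Then $\gamma_k=\varphi_k\tilde\varphi_k/\varphi_k(1)$ is the diagonal of the Green function, and $\delta\ln\varphi_k(1)=\int\gamma_k\,\delta\mu_k$. The derivative $D(k;r)=\delta\ln\varphi_k(1)/\delta\xi(r)$ is, for $k>r$ and $k<r$ respectively,
\begin{equation}\label{D}
\begin{aligned}
D^>&=-2\,\partial_r\frac{\gamma_k(r)}{P+k^2-r^2}+4\int_0^r\frac{\gamma_k(\rho)\,d\rho}{(P+k^2-\rho^2)^2},\\
D^<&=-4t\gamma_k'(r)+8\int_0^k\frac{\gamma_k(\rho)\,d\rho}{(P+k^2-\rho^2)^2}+8t^2k\gamma_k(k)+16t^2\int_k^r\gamma_k(\rho)\,d\rho .
\end{aligned}
\end{equation}
The contact terms at $k=r$ cancel between the three parts of (\ref{mu}).

Define $h(k)=-k^{-1}\partial_k\ln\varphi_k(1)$ and $\Delta=D^>-D^<$. Differentiating (\ref{mu}) with respect to $k$ gives
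\[
h(k)=4\int_0^k\frac{\gamma_k\,d\rho}{(P+k^2-\rho^2)^2}-t\,[\gamma_k'(k^+)+\gamma_k'(k^-)].
\]
Since $\gamma_k'$ jumps by $4tk\gamma_k(k)$, comparison with (\ref{D}) shows that $\Delta(k;k)=-h(k)$. The jump of $D$ therefore cancels the variation of the factor $1/\xi(k)$ in (\ref{F}), and
\begin{equation}\label{ELA}
\mathcal E_{LA}=-\int_0^r\frac{dk}k\,\partial_kD^<(k;r)-\int_r^1\frac{dk}k\,\partial_kD^>(k;r).
\end{equation}
\end{itemize}

The large $P$ behaviour of $\mathcal E=\mathcal E_R+\mathcal E_{LA}$ can be read off from Sec.\ \ref{large}. Put $v=1$ in the integrands of (\ref{Phi1}) and restore the unconstrained determinant, which adds $-6p^{-4}\Tr R^2-4p^{-6}\Tr R^3$. Then insert the mass term of (\ref{Ms}) once, using $f_3\simeq(1-r^2)^2/2p^6$. Up to terms annihilated by $\mathcal D$,
\begin{equation}\label{UV}
24\Tr\ln\mathcal M=-\frac{3}{p^4}\sum R_{\alpha\beta}^4+\frac1{p^6}\Big[5\Tr R^3-9Y_1+3Y_2+Y_3+3x_0\sum(1-R_{\alpha\beta}^2)^3\Big]+\dots
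\end{equation}
By (\ref{Y}), this means
\[
\partial_r^2\mathcal E=-48r/P^2+c(r)/P^3+O(P^{-4}),
\]
with $c(r)$ as in (\ref{c}).

For small $P$ at fixed $0<r<1$, we have $|\gamma_k'|\le1$, and $\gamma_k=O(\sqrt P)$ for $\rho\ge k$. Hence $\mathcal E$ grows only as $P^{-3/2}$, up to a logarithm. The integral
\begin{equation}\label{X}
X(r)=\int_0^\infty dP\,\Big[P^2\,\partial_r^2\mathcal E(r,P)+48r-\frac{c(r)}P\,\theta(P-1)\Big]
\end{equation}
thus converges at both ends. The small mass band contributes $-\frac16\mathcal D\Phi$ to $x$, that is
\begin{equation}\label{xs}
x^{(s)}=-\frac{3g^2\,(3g)^{-e}}{4\,\Gamma(1-e)\Gamma(1+e)}\int_0^\infty dP\,P^{2-e}\,\partial_r^2\mathcal E
=-\frac34g^2\Big[\frac{c(r)}e-c(r)\ln3g+X(r)\Big]+O(e).
\end{equation}

\section{Below six dimensions}\label{below}

\subsection{The order parameter function at the fixed point}

The $r^3$ and $r^4$ poles cancel between (\ref{xl}) and (\ref{xs}). What remains is $-24g^2r/e$, which must be removed by the renormalization of the paramagnetic theory.

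For a cubic theory in minimal subtraction \cite{RG},
\[
\mu\frac{d\bar g}{d\mu}=-\epsilon\bar g+\frac{T_2-4T_3}2\,\bar g^2+\frac{-11T_2^2+66T_2T_3-108T_3^2-72T_5}{72}\,\bar g^3+\dots,\qquad \eta=\frac{T_2}6\,\bar g+\dots
\]
The tensor factors of the bubble, the triangle and the nonplanar vertex are here $T_2=2(n-2)$, $T_3=n-2$ and $T_5=6n-16$. For $n=0$,
\begin{equation}\label{beta}
\mu\frac{d\bar g}{d\mu}=-\epsilon\bar g+2\bar g^2+\frac{134}9\bar g^3,\qquad \bar g^*=\frac\epsilon2-\frac{67}{36}\epsilon^2 .
\end{equation}

At one loop, $w^2\Gamma(1+e)(4\pi)^{-d/2}=\mu^\epsilon\bar g(1+\bar g/e)$, and the bare field is $1+\bar g/6e$ times the renormalized one. The bare $2wq_1$ is then $1+2\bar g/3e$ times its renormalized value, which we take as $\mu^2$. Equation (\ref{g}) becomes
\[
g=\frac{\bar g}2\Big(1+\frac{3e}2\Big)\Big(1+\frac{\bar g}e-\frac{2\bar g}3\Big).
\]
The last pole now cancels, and $x=x^{(l)}+x^{(s)}$ is
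\begin{multline}\label{xren}
x=(6+9e)\,\bar g\,r+\bar g^2\Big\{(61\kappa-3\pi^2-230)\,r+\frac{1903+80\pi^2-940\kappa}3\,r^3-72r^4\\
+\frac3{16}\Big[c(r)\ln\frac{3\bar g}2-X(r)\Big]\Big\}.
\end{multline}
As $T\to T_c^-$, the scale $\mu$ tends to zero and $\bar g\to\bar g^*$. Inserting (\ref{beta}) gives the result (\ref{main}).

\subsection{The edge of the plateau}

Let $y=1-r\to0$. Two ranges of $P$ contribute to $X$.

\emph{The range $P\sim y$.} The first two terms of (\ref{ER}) give $2/(P+2y)-2/(P+4y)$. In the LA part only the delta function in (\ref{mu}) matters. It gives
\[
\varphi_k(1)\propto1+\frac{2(1-k)}P,\qquad h(r)=\frac2{P+2y},\qquad \gamma_1(r)=y,\qquad D^>(1;r)=\frac{2P}{(P+2y)^2}.
\]
Setting $1/k=1$ in (\ref{ELA}) leaves the boundary terms $-h(r)-D^>(1;r)$. The lower limit does not matter, because
\begin{equation}\label{Dless}
\partial_r^2D^<=-48t^2\gamma_k'(r),
\end{equation}
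which follows from $\gamma_k'''=16t\gamma_k'$ for $\rho>k$. With corrections of order $P^{-2}$, up to logarithms,
\begin{equation}\label{Eedge}
\partial_r^2\mathcal E\simeq-\frac{64}{(P+4y)^3}-\frac{48P}{(P+2y)^4}.
\end{equation}
Integrating with weight $P^2$ over $0<P<1$ gives $-112\ln(1/y)+176\ln2+184$. Matching to the other range,
\begin{equation}\label{split}
X=-112\ln\frac1y+176\ln2+184+\int_0^\infty dP\Big[P^2\partial_r^2\mathcal E\big|_{r=1}+48+\frac{112\,\theta(1-P)+128\,\theta(P-1)}P\Big]+o(1).
\end{equation}

\emph{The range $P\gg y$, replicon part.} From (\ref{ER}),
\[
\partial_r^2\mathcal E_R\big|_{r=1}=-48t^3-96\int_0^1d\rho\int_\rho^1\frac{dl}{(P+1+l^2-2\rho^2)^4}.
\]
The first term cancels $48/P$ of the subtraction in (\ref{split}). The second contributes $-32J_1$, where
\begin{equation}
J_1=\int_0^1d\rho\int_\rho^1\frac{dl}{1+l^2-2\rho^2}=\int_0^1\frac{\artanh z}{2-z^2}\,dz\approx0.507 .
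\end{equation}

\emph{The range $P\gg y$, LA part.} Differentiate (\ref{ELA}) twice and use $\Delta(k;k)=-h(k)$. The integral over $k$ drops out at $r=1$, by (\ref{Dless}) and $\gamma_k'(1)=-1$. This leaves
\begin{equation}\label{ELA1}
\partial_r^2\mathcal E_{LA}\big|_{r=1}=\big[h'-h''+\partial_r\Delta-\partial_r^2\Delta\big]_{k=r=1}.
\end{equation}
Everything can be expressed through $\omega=1/(1+P)$ and $\ell(P)=\varphi_1'(1^-)/\varphi_1(1)$.

At $k=r=1$ the successive derivatives $\gamma,\gamma',\gamma'',\gamma'''$ from the left are $0,-1,-2\ell,-8t$. On the right of the delta function $\gamma''=-2\ell-4t$. Equation (\ref{D}) then gives
\[
\partial_r\Delta-\partial_r^2\Delta=16t^2-48t^3-(4t+24t^2)\,\ell .
\]

To find $h$, note that the inner solution (\ref{hyp}) obeys $(P+k^2)\partial_k\varphi_k=k(\varphi_k-\rho\varphi_k')$. Put $\sigma(k)=\varphi_k'(k^+)/\varphi_k(k)$ and $\vartheta=\frac12\sqrt P\tanh[2(1-k)/\sqrt P]$. Then
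\[
(P+k^2)\,\sigma'=4+3k\sigma-P\sigma^2,\qquad
h(k)=\frac{1-2\sigma\vartheta+k(\sigma+4t\vartheta)}{(P+k^2)(1+\sigma\vartheta)} .
\]
Expanding around $k=1$, where $\sigma=\ell+2t$,
\[
h'-h''=\omega\big[-2\omega^2\ell^3+(9\omega^2-12t)\ell^2+(4-4t-24t^2-4\omega-19\omega^2)\ell-16t^3-12t^2-26t+10\omega+22\omega^2\big].
\]

By scaling, the Riccati equation for $\sigma$ implies $d\ell/dP=\frac12\omega(\ell^2-\ell-2t)$. This reduces (\ref{ELA1}) to a total derivative plus terms at most linear in $\ell$. With $\bar\omega=1-\omega$,
\begin{equation}\label{total}
P^2\partial_r^2\mathcal E_{LA}\big|_{r=1}+48=\frac d{dP}\big[2(3\bar\omega^2+4\bar\omega-12P)\ell-2\bar\omega^2\ell^2\big]-(24+8\omega)\ell-64t+48+8\omega-20\omega^2+16\omega^3 .
\end{equation}
For large $P$, $\ell=1+2t/3+\dots$ and the right side behaves as $-80/P$. For small $P$, $\ell$ grows logarithmically and the right side behaves as $-64/P$. Adding the replicon term $-48/P$ reproduces $c(1)=-128$ and the coefficient $-112$ of (\ref{Eedge}). These are two independent checks of the determinant.

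The LA part of the integral in (\ref{split}) is now immediate. After adding $24P$ inside the square bracket of (\ref{total}), the boundary term is $-4$. The last two terms integrate to $-12$. The rest is $-8J_2$, with
\begin{equation}
J_2=\int_0^\infty dP\,\big[(3+\omega)(\ell-1)-2\omega\big].
\end{equation}

To evaluate $J_2$, write $\ell=1+\sum_{j\ge1}\ell_j\omega^j$. The Riccati equation gives
\[
(2j+1)\,\ell_j=2-\sum_{i=1}^{j-1}\ell_i\ell_{j-i},
\]
so $0<\ell_j<1/j$ by induction. The sum $\sum\ell_j/j$ is twice the logarithm of the first ${}_2F_1$ in (\ref{hyp}) at $z=1$. By Gauss's formula,
\[
J_2=8\ln\frac{\Gamma(3/2)}{|\Gamma(5/4+\chi)|^2}-2+3\sum_{j\ge2}\frac{\ell_j}{j(j-1)}\approx3.18 .
\]
Here the first term is $4.492$. The sum is $0.2278$ up to $j=13$, and its remainder is below $0.003$.

Collecting terms,
\[
X=-112\ln(1/y)+176\ln2+168-32J_1-8J_2+o(1).
\]
Substitution in (\ref{main}) gives (\ref{edge}), with
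\begin{equation}\label{Cstar}
C_*=\frac{890+71\pi^2-757\kappa}{12}-\frac{63}8+\frac{15}4\ln2-6\ln3+\frac32J_1+\frac38J_2\approx-25.2 .
\end{equation}

\section{At and above the upper critical dimension}\label{six}

In $d=6$, Eq.\ (\ref{xren}) holds with $e=0$ and a running coupling. The scale is set by $\mu^2\propto\tau\bar g^{5/3}$, which follows from the one-loop flow of $\tau$ \cite{PT}. With $L=\ln(1/\tau)$, integrating (\ref{beta}) gives $1/\bar g=L+(\frac53+\frac{67}9)\ln L+O(1)$. The leading logarithm of Ref.\ \cite{PT} is thus extended to
\begin{equation}
x(r)=\frac{6r}{L}-\Big(\frac{263}3r-9r^3-48r^4\Big)\frac{\ln L}{L^2}+O(L^{-2}),\qquad d=6 .
\end{equation}
Near the edge, the last term contains $21L^{-2}\ln[1/(1-r)]$.

For $6<d<8$, that is $-1<e<0$, the derivation of (\ref{Eedge}) is unchanged. Inserting it in the first form of (\ref{xs}) gives the singular part
\begin{equation}
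x^{(s)}_{\rm sing}=\frac{6(2-e)(1-e)}{e}\,\big[4^{1-e}+(3-e)2^{-e}\big]\,g^2\,(3gy)^{-e}.
\end{equation}
This is negative and vanishes as $y\to0$. The breakpoint therefore exists at this order, but is reached with infinite slope. The continuous part of the overlap distribution diverges as $(q_1-q)^{(d-8)/2}$.

\section{Discussion of the results and conclusions}\label{disc}

Equation (\ref{main}) gives the critical overlap distribution to second order in $\epsilon$. All ultraviolet and infrared poles cancel at this order. For a fixed overlap below $q_1$, the small masses do provide the infrared cutoff proposed in Ref.\ \cite{T14}.

They do not provide it at the edge. The replicon masses $x_0(k^2+l^2-2\rho^2)/4$, with $\rho\le k,l\le1$, all vanish as $\rho\to1$. The free propagator of Ref.\ \cite{T14} lacks the term $-2\rho^2$, and so has a gap there. In the small mass band this term is as large as the others and has to be kept to all orders.

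The coefficient $21/4$ can be checked by a separate renormalization group argument. The breakpoint is the ratio $w_2/w_1$ of the replicon couplings of $\sum\psi_{\alpha\beta}^3$ and $\Tr\psi^3$ \cite{GKS}. H\"oller and Read used the scale dependence of this ratio to study the phase below the Almeida-Thouless line \cite{HR}. For $n=0$ and small $w_2/w_1$, the Bray-Roberts equations \cite{BR} give
\[
\frac{d}{dl}\,\frac{w_2}{w_1}=(24-14)\,\bar g\,\frac{w_2}{w_1},
\]
where $l$ is the logarithm of the length scale.

The massless modes at the edge live in a block of $x_1$ replicas, so the term linear in the replica number is also needed. It follows from the $p^{-6}$ term of (\ref{UV}), expanded to third order in a replicon field around a replica symmetric block of size $n$. The coefficient of $\Tr\psi^3$ is $5-27+8=-14$, as in Ref.\ \cite{BR}. That of $\sum\psi_{\alpha\beta}^3$ is $(-9+12)n$, which adds $-3n\bar g$ to the flow of the ratio.

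With $n=x=w_2/w_1$ we get $d\ln x/dl=7\bar g$. Since $l=\frac12\ln(1/y)$, the correction to $x$ is
\[
3\epsilon\cdot\frac{7\epsilon}2\cdot\frac12\ln\frac1y=\frac{21}4\,\epsilon^2\ln\frac1y,
\]
in agreement with (\ref{edge}).

The value $3\epsilon$ is thus the height of $x(r)$ for $1-r\ll1$, provided that $\epsilon\ln[1/(1-r)]\ll1$. In this window the continuous part of the overlap distribution has the tail $\frac{21}4\epsilon^2/(q_1-q)$. The logarithm in $x(r)$ is integrable, so it does not spoil the second order expansion of the moments of the overlap. Its sign is such that $x$ increases towards the edge, so it does not signal a return to replica symmetry.

Two limitations remain. The second order coefficients are large, and the expansion is quantitative only for small $\epsilon$. Also, when $1-r$ is exponentially small in $1/\epsilon$, the replicon couplings leave the perturbative domain, since the one-loop flow has no stable fixed point below six dimensions \cite{BR}. The strict limit $x(1^-)$, and the structure of this narrow layer, are not determined by the present calculation.

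\end{document}
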